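\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CP}{C_{\mathrm{PBNA}}}

\begin{document}

\title{On the Feasibility of Precoding-Based Network Alignment for Any Number of Unicast Sessions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $K$ unicast sessions of min-cut one that share a directed acyclic graph whose inner nodes perform random linear network coding. For $K=3$, Meng et al.\ showed that a finite list of conditions, the same for all graphs, decides whether precoding-based network alignment (PBNA) approaches rate one half. We prove such a theorem for every $K$ and every interference pattern. Half rate is feasible if and only if the transfer functions satisfy no coupling relation of degree $(K^2-K)!$, and this condition remains necessary when the senders and receivers use nonlinear codes. The degree bound is optimal up to a constant factor in its logarithm. We also show that the least degree of a coupling relation determines the distance of the symmetric capacity from $1/2$, up to a factor polynomial in $K$. Hence the supremum of the capacities below $1/2$ is $1/2-K^{-\Theta(K^2)}$. Finally, feasibility can be checked in polynomial time for each fixed $K$, whereas for unrestricted $K$ the problem is at least as hard as graph isomorphism.
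\end{abstract}

\section{Introduction}

Random linear network coding attains the capacity of a single multicast session \cite{Ahlswede,Koetter,Ho}. When several unicast sessions use it together, the network mixes their symbols and behaves like an interference channel. Das et al.\ \cite{Das} proposed to handle this interference at the terminals, using the alignment scheme of Cadambe and Jafar \cite{CJ}. The resulting method, \emph{precoding-based network alignment (PBNA)}, aims at rate $1/2$ for each session. It can fail, because the graph may force algebraic relations among the transfer functions.

These failures are well understood for three sessions. Meng et al.\ \cite{Meng12} reduced the infinitely many sufficient conditions of \cite{Das} to three per session, each of degree at most three in the transfer functions, and proved them necessary. Han, Wang and Shroff \cite{Han} and Meng et al.\ \cite{Meng15} gave graph-theoretic forms of the conditions. The latter paper also showed that the best symmetric rate of a linear precoding scheme on a fully connected three-session network is $1/3$, $2/5$ or $1/2$.

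This analysis depends on the fact that alignment for three sessions is governed by one rational function. With $K$ sessions there are $K^2-3K+1$ such functions, and they may themselves be dependent. Das, Banerjee and Vishwanath \cite{DBV} obtained sufficient conditions for certain rates in groupcast networks with $K$ sources. For constant real channels, G\"ul et al.\ \cite{Gul} studied the condition that, after scaling, no direct gain is a rational function of the cross gains. They proved that it is sufficient for half a degree of freedom per user, and necessary for almost all channel matrices. Neither result gives a finite necessary and sufficient test for networks with $K\ge4$.

We obtain three results for arbitrary $K$. First, we show that one integer, the \emph{coupling degree} of the network, controls how close the symmetric rate can come to $1/2$, both for PBNA and for nonlinear codes. Second, we bound every finite coupling degree in terms of $K$ alone, which extends the reduction of \cite{Meng12} to all $K$, and we construct networks showing that the bound has the right order of growth. Third, we give efficient tests for fixed $K$, and show that a test polynomial in $K$ as well would solve graph isomorphism.

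Section II describes the model, and Section III states the results. Section IV establishes three properties of transfer functions. Section V proves the feasibility condition and its sharpness, and Section VI treats the complexity of checking it. Section VII lists what remains open. Two auxiliary lemmas are proved in the appendices.

\section{Problem Formulation}

The network is a directed acyclic graph with edge set $\C{E}$. Each edge carries one symbol of $\BF_q$ per time slot, where $q$ is a power of two, as in \cite{Meng12}. There are $K\ge3$ sessions. Sender $j$ injects its symbols through a single edge $\sigma_j$ into a node $s_j$, and receiver $i$ reads a single edge $\tau_i$ leaving a node $d_i$. No edge precedes $\sigma_j$ or follows $\tau_i$. Each pair of consecutive edges $e,e'$ has a coding variable $x_{ee'}$, and $\B{x}$ is the vector of these variables. The \emph{transfer function} $m_{ij}\in\BF_2[\B{x}]$ is the sum, over all paths from $\sigma_j$ to $\tau_i$, of the product of the coding variables along the path \cite{Koetter}. It has degree at most one in each variable. We assume that $m_{ii}\ne0$ for all $i$. The network is \emph{fully connected} if all $m_{ij}$ are non-zero.

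In $N$ time slots the network uses independent uniform coding vectors $\B{x}^1,\dots,\B{x}^N$. If sender $j$ transmits $\B{X}_j\in\BF_q^N$, then receiver $i$ observes
\[
\B{Z}_i=\sum_{j=1}^K\B{M}_{ij}\B{X}_j,\qquad
\B{M}_{ij}=\operatorname{diag}\big(m_{ij}(\B{x}^1),\dots,m_{ij}(\B{x}^N)\big).
\]
Let $\xi$ consist of the coding vectors and any further shared randomness. It is independent of the messages and known in advance to all terminals. In a \emph{code} of rate $R$, the messages are independent and uniform on $\lceil q^{NR}\rceil$ values, $\B{X}_j$ is an arbitrary function of message $j$ and $\xi$, and receiver $i$ estimates message $i$ from $\B{Z}_i$ and $\xi$. The rate $R$ is \emph{achievable} if there is a sequence of such codes, of any lengths, with $q\to\infty$ and error probability tending to zero. The \emph{symmetric capacity} $C$ is the supremum of the achievable rates.

PBNA is the linear special case. Sender $j$ multiplies its message vector by a fixed precoding matrix $\B{V}_j$ whose entries are polynomials in $\xi$. At receiver $i$, the columns of $\B{M}_{ii}\B{V}_i$ must be linearly independent modulo the span of the interference. Let $\CP\le C$ be the supremum of the rates achieved in this way. We say that half rate is \emph{feasible through PBNA} if $\CP\ge1/2$.

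The \emph{interference graph} is the bipartite graph with one vertex $s_j$ for each sender, one vertex $d_i$ for each receiver, and an edge $d_is_j$ whenever $i\neq j$ and $m_{ij}\ne0$. We call such an $m_{ij}$ a \emph{cross function}. For a connected component $\Gamma$, let $\C{R}_k(\Gamma)\subseteq\BF_2[\B{x}]$ be the $\BF_2$-span of all products of $k$ cross functions of $\Gamma$, with repetition allowed. Let $\Gamma_i$ be the component containing $d_i$. In a fully connected network there is only one component.

A \emph{coupling relation of degree $n$} for session $i$ is an identity
\begin{equation}\label{eq_coupling}
m_{ii}\,Q=P,\qquad 0\ne Q\in\C{R}_{n-1}(\Gamma_i),\quad P\in\C{R}_n(\Gamma_i).
\end{equation}
The name comes from \cite{Meng15}. The \emph{coupling degree} $\nu$ is the least degree of a coupling relation for any session, with $\nu=\infty$ if there is none. For example, one of the conditions of \cite{Meng12} excludes the relation
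\[
m_{11}\,m_{23}m_{32}=m_{21}m_{13}m_{32}+m_{31}m_{12}m_{23},
\]
which has degree three. The results of \cite{Meng12} imply that a fully connected network with three sessions has $\nu\le3$ or $\nu=\infty$.

\section{Overview of Main Results}

Our first theorem relates the coupling degree to the achievable rates.

\begin{theorem}\label{th_rate}
If $\nu=\infty$, then $\CP\ge1/2$. If $\nu<\infty$, then
\[
\frac12-\frac{K^2}{4\nu}\;\le\;\CP\;\le\;C\;\le\;\frac12-\frac{1}{201K^3\nu}.
\]
\end{theorem}

The requirement $\nu=\infty$ consists of infinitely many conditions. The next theorem replaces them by a finite set that does not grow with the graph. Put $D_K=(K^2-K)!$, so that $D_K\le K^{2K^2}$.

\begin{theorem}[The Main Theorem]\label{th_main}
For every network with $K\ge3$ sessions, the following are equivalent:
\begin{enumerate}
\item Half rate is feasible through PBNA.
\item $C\ge1/2$.
\item For each $i$, $m_{ii}$ lies outside the field generated over $\BF_2$ by the cross functions of $\Gamma_i$.
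\item No session has a coupling relation of degree $D_K$.
\end{enumerate}
Moreover, there is an absolute constant $c>0$ such that, for all large $K$, some fully connected network with $K$ sessions has $K^{cK^2}\le\nu<\infty$.
\end{theorem}

Together, the two theorems determine how the gap between $2/5$ and $1/2$ found in \cite{Meng15} behaves as the number of sessions grows.

\begin{corollary}
The supremum of $C$ over all $K$-session networks with $C<1/2$ equals $1/2-K^{-\Theta(K^2)}$. The same holds for $\CP$.
\end{corollary}

Our last theorem concerns the cost of checking the condition.

\begin{theorem}\label{th_check}
For each fixed $K$, feasibility of half rate through PBNA can be decided in deterministic polynomial time. It can also be decided by a randomized algorithm that uses $K^{O(K^4)}|\B{x}|$ field operations, where $|\B{x}|$ is the number of coding variables. When $K$ is part of the input, graph isomorphism reduces to this problem in polynomial time, even for fully connected networks.
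\end{theorem}

\section{Graph-Related Properties}

The first two properties restrict the relations that a graph can impose. The third lets us build networks with prescribed relations. We write $\bar\BF$ for the algebraic closure of $\BF_2$. The facts on separability that we use are in \cite[Ch.~V and VIII]{Lang}.

\subsection{Homogeneity Property}

Give each monomial in $\B{x}$ a \emph{multidegree} in $\mathbb{Z}^{2K}$, which records its degree in the variables $x_{\sigma_je}$ for each $j$, and its degree in the variables $x_{e\tau_i}$ for each $i$. Then $m_{ij}$ is homogeneous, with degree one at $s_j$ and at $d_i$, and degree zero elsewhere.

\begin{lemma}[Homogeneity Property]\label{lem_hom}
Suppose that $m_{ii}Q=P$ and $Q\ne0$ in $\bar\BF[\B{x}]$, where $P$ and $Q$ are polynomials over $\bar\BF$ in the cross functions of $\Gamma_i$, and $Q$ has degree at most $n-1$ in them. Then $s_i\in\Gamma_i$, and session $i$ has a coupling relation of degree $n$ in which all terms, on both sides, have the same multidegree.
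\end{lemma}
\begin{proof}
Expand the coefficients in a basis of $\bar\BF$ over $\BF_2$, and keep a coordinate in which $Q$ is non-zero. Then keep a non-zero homogeneous part of $Q$ and the matching part of $P$. The multidegree of a product of cross functions determines the number of its factors, so we obtain a relation (\ref{eq_coupling}) of degree at most $n$. Since $P\ne0$ has positive degree at $s_i$, some edge of $\Gamma_i$ meets $s_i$. Multiplying by a power of its cross function raises the degree to $n$.
\end{proof}

\subsection{Degree Property}

The total degree of a transfer function grows with the graph, but its degree in each variable does not. We exploit this by moving all but a bounded number of variables into the coefficient field. The proof combines Kronecker's classical parametrization with a dimension count like the one behind Perron's bound for annihilating polynomials.

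\begin{lemma}[Degree Property]\label{lem_deg}
If $m_{ii}$ lies in the field generated by the cross functions of $\Gamma_i$, then session $i$ has a coupling relation of degree $D_K$.
\end{lemma}
\begin{proof}
Put $w=m_{ii}$, and let $\BK$ be the field generated over $\bar\BF$ by the cross functions of $\Gamma_i$. Since $\bar\BF$ is perfect, some of these functions form a separating transcendence basis $\B{y}=(y_1,\dots,y_d)$ of $\BK$, where $1\le d\le K^2-K$. By the primitive element theorem, $\BK=\bar\BF(\B{y},z)$ for some $\bar\BF$-linear combination $z$ of the cross functions. Let $e=[\BK:\bar\BF(\B{y})]$.

Let $t$ be a new variable. The polynomials in $\bar\BF[t,\B{Y},Z]$ that vanish at $(t,\B{y},z+tw)$ form a prime ideal of height one, which is generated by an irreducible polynomial $\Phi$. By Gauss's lemma, $\Phi(t,\B{y},Z)$ is irreducible over $\bar\BF(t,\B{y})$, so its degree in $Z$ is between $1$ and $e$. In particular $t\nmid\Phi$. Thus $\Phi(0,\B{y},Z)$ is non-zero, has degree at most $e$, and vanishes at $z$. Up to a factor in $\bar\BF(\B{y})$ it is therefore the minimal polynomial of $z$, which is separable. Hence
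\[
Q:=(\partial_Z\Phi)(0,\B{y},z)\ne0 .
\]
Differentiating $\Phi(t,\B{y},z+tw)=0$ at $t=0$ gives $wQ=-(\partial_t\Phi)(0,\B{y},z)$. By Lemma \ref{lem_hom}, it now suffices to show that the total degree $n$ of $\Phi$ in $(\B{Y},Z)$ is at most $d!$.

Extend $\B{y}$ to a transcendence basis of $\bar\BF(\B{x})$ by a set $\B{x}'$ of coding variables. Exactly $d$ coding variables remain, and we call them $\B{x}''$. Put $\mathbb{L}=\bar\BF(t,\B{x}')$, and consider the substitution
\[
\mathbb{L}[\B{Y},Z]\to\mathbb{L}[\B{x}''],\qquad \B{Y}\mapsto\B{y},\quad Z\mapsto z+tw .
\]
The variables $\B{x}'$ are algebraically independent over $\BK(t)$. Clearing denominators and comparing coefficients of monomials in $\B{x}'$ therefore shows that the kernel is again generated by $\Phi$. For $s\ge n$, the image of the polynomials of total degree at most $s$ thus has dimension
\[
\binom{s+d+1}{d+1}-\binom{s-n+d+1}{d+1}=\frac{n\,s^d}{d!}+O(s^{d-1}).
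\]
Each of $y_1,\dots,y_d,z+tw$ has degree at most one in each variable of $\B{x}''$, so this dimension is at most $(s+1)^d$. Letting $s\to\infty$ gives $n\le d!$.
\end{proof}

\subsection{Realization Property}

Consider a directed acyclic graph with an independent variable $\lambda_{uv}$ as the weight of each arc $uv$. Let $h_{uv}$ be the sum, over all paths from $u$ to $v$, of the product of the weights, so that $h_{uu}=1$. A \emph{probed graph} is such a graph together with a set of \emph{observed} pairs $(u,v)$ and one further \emph{target} pair $(u^*,v^*)$, where $u^*\ne v^*$. We require $h_{uv}\ne0$ for all these pairs, and we call the vertices that occur in them \emph{marked}. The \emph{observed field} is generated over $\BF_2$ by the observed $h_{uv}$. Write $h^*=h_{u^*v^*}$.

\begin{lemma}[Realization Property]\label{lem_real}
Given a probed graph with $\kappa$ marked vertices and an integer $K\ge2\kappa$, one can construct, in time polynomial in $K$ and the size of the graph, a fully connected $K$-session network with the following property. Its coupling degree $\nu$ is finite if and only if $h^*$ lies in the observed field. In that case $h^*Q=P$ with $Q\neq0$, where $P$ and $Q$ are polynomials of degree at most $\nu$ in the observed $h_{uv}$.
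\end{lemma}
\begin{proof}
We may assume that $(u,u)$ is observed for every marked $u$. Replace each vertex $u$ by an edge $(u^-,u^+)$, and each arc $uv$ by an edge $(u^+,v^-)$. For each marked $u$, attach a sender node $s^u$ by an edge $(s^u,u^-)$, and a receiver node $d^u$ by an edge $(u^+,d^u)$. Add unattached senders and receivers until there are $K$ of each. Let session 1 be $(s^{u^*},d^{v^*})$. Since $K\ge2\kappa$, we can pair the other terminals so that every other session contains an unattached one. Finally, add a direct edge from every sender node to every receiver node, except from $s^u$ to $d^v$ when $(u,v)$ is observed or is the target.

Call a transfer function \emph{free} if its terminals are joined by a direct edge. That edge contributes a monomial whose variables occur in no other transfer function. Hence the free functions are algebraically independent over the field generated by the remaining coding variables. They include $m_{ii}$ for every $i\ge2$, so only session 1 can have a coupling relation.

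The other transfer functions are $\alpha_uh_{uv}(\lambda)\beta_v$, where the $\alpha_u$, $\beta_v$ and $\lambda_{uv}$ are products of disjoint pairs of coding variables. Set $\alpha_u=1$ for unmarked $u$, and put $\lambda'_{uv}=\alpha_u\lambda_{uv}/\alpha_v$ and $\gamma_v=\alpha_v\beta_v$. The $\lambda'_{uv}$ and $\gamma_v$ are algebraically independent, and
\[
\alpha_uh_{uv}(\lambda)\beta_v=h_{uv}(\lambda')\gamma_v .
\]
Each $\gamma_v$ is itself a cross function. So if $h^*$ lies in the observed field, then $m_{11}$ lies in the field of the cross functions, and $\nu<\infty$ by Lemma \ref{lem_hom}. Conversely, view a coupling relation as a polynomial identity in the $\gamma_v$ and the free functions. Comparing the coefficients of a monomial that occurs on the left gives the required identity $h^*Q=P$.
\end{proof}

\section{Feasibility Condition of PBNA}

We prove the two bounds of Theorem \ref{th_rate}, and then the two parts of the Main Theorem.

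\subsection{Achievability}

We use the monomial precoders of \cite{CJ}, after discarding those that the graph makes redundant.

\begin{proof}[Proof of Theorem \ref{th_rate}, lower bounds]
Put $r=K^2-K$. We first show that every component $\Gamma$ satisfies
\begin{equation}\label{eq_hilbert}
(k+1)\dim\C{R}_{k+1}(\Gamma)\le(k+r)\dim\C{R}_k(\Gamma).
\end{equation}
The ring $\bigoplus_k\C{R}_k(\Gamma)$ is a graded quotient of a polynomial ring in at most $r$ variables $Y_a$. Its standard monomials, with respect to any monomial order, form a basis that is closed under taking divisors. Count the pairs $(\mu,a)$ for which $\mu Y_a$ is standard of degree $k+1$, weighting each by the exponent of $Y_a$ in $\mu Y_a$. The total is the left side of (\ref{eq_hilbert}). Each standard $\mu$ of degree $k$ contributes at most $k+r$, which proves (\ref{eq_hilbert}).

Fix $k\ge0$ with $k+2\le\nu$; if $\nu=1$, there is nothing to prove. Put $\rho=(k+r)/(k+1)$. For a component $\Gamma$ with an edge, let $\C{B}_\Gamma$ be a basis of $\C{R}_k(\Gamma)$. For an isolated vertex, let $\C{B}_\Gamma=\{1\}$. Let $\ell$ be a common multiple of the sizes $|\C{B}_\Gamma|$, and give each component its own set $\Theta_\Gamma$ of $\ell/|\C{B}_\Gamma|$ new variables. A sender in $\Gamma$ uses the $\ell$ polynomials $\theta f$ with $\theta\in\Theta_\Gamma$ and $f\in\C{B}_\Gamma$. Row $t$ of its precoding matrix lists their values at $\B{x}^t$ and at fresh uniform values of the $\theta$'s.

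The interfering polynomials at $d_i$ lie in $\sum_{\theta\in\Theta_{\Gamma_i}}\theta\,\C{R}_{k+1}(\Gamma_i)$, which has dimension at most $\rho\ell$. The $\ell$ desired polynomials $m_{ii}\theta f$ are linearly independent modulo this space. Indeed, if $s_i\notin\Gamma_i$, they involve different $\theta$'s. If $s_i\in\Gamma_i$, a dependence would give a coupling relation of degree $k+1<\nu$.

Take $N=\lfloor(1+\rho)\ell\rfloor$. If $f_1,\dots,f_p$ are linearly independent polynomials and $\B{z}^1,\dots,\B{z}^p$ are disjoint copies of their variables, then $\det(f_a(\B{z}^t))\ne0$, by induction and expansion along the last row. Apply this to the desired polynomials together with a basis of the interference space. By the Schwartz--Zippel lemma, all receivers decode with probability tending to one as $q\to\infty$. Hence
\[
\CP\ge\frac{1}{1+\rho}=\frac12-\frac{r-1}{2(2k+r+1)} .
\]
If $\nu=\infty$, let $k\to\infty$. Otherwise take $k=\nu-2$, and use $2k+r+1\ge2\nu$.
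\end{proof}

\subsection{Converse for Arbitrary Codes}

Entropy $\ent$ is measured in bits. The \emph{Ruzsa distance} of two random variables with values in a finite $\BF_2$-vector space is
\[
\dist(X,Y)=\ent(X'+Y')-\tfrac12\ent(X)-\tfrac12\ent(Y),
\]
where $X',Y'$ are independent copies of $X,Y$. It is symmetric, satisfies the triangle inequality, and is at least $\frac12|\ent(X)-\ent(Y)|$ (see \cite{GGMT}). It does not change when the same invertible linear map is applied to both arguments. We identify a subspace $V$ with the uniform distribution on it. For an invertible linear map $\B{M}$ we then have
\begin{equation}\label{eq_subspace}
\dist(\B{M}V,V)=\dim(V+\B{M}V)-\dim V .
\end{equation}

We use the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao.

\begin{lemma}[{\cite[Theorem 1.8]{GGMT}}]\label{lem_pfr}
For any random variables $X,Y$ with values in a finite $\BF_2$-vector space, there is a subspace $V$ with $\dist(X,V)\le6\dist(X,Y)$.
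\end{lemma}

This will give us a subspace that is almost invariant under the cross gains. Such subspaces also underlie the converse of Li and \"Ozg\"ur \cite{LO} for linear schemes. The next lemma shows that the loss under a polynomial in the gains is linear in its degree, however many terms it has.

\begin{lemma}\label{lem_growth}
Let $\C{A}$ be a finite set of commuting linear maps of a finite-dimensional vector space, containing the identity. Let $V$ be a subspace, write $\C{A}V=\sum_{\B{M}\in\C{A}}\B{M}V$, and suppose that $\dim\C{A}V-\dim V\le\beta$. If $\B{F}$ is a polynomial of degree at most $n$ in the elements of $\C{A}$, where $n\ge1$, then
\[
\dim(V+\B{F}V)-\dim V\le2n\beta .
\]
\end{lemma}
\begin{proof}
The proof is in Appendix \ref{app_growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_rate}, upper bound]
Let $m_{ii}Q=P$ be a coupling relation of degree $\nu$, homogeneous as in Lemma \ref{lem_hom}, and put $\Gamma=\Gamma_i$. Consider a sequence of codes that achieves a rate $R>0$, and write $b=N\log_2q$.

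Call a slot \emph{good} if $Q$, $m_{ii}$ and all cross functions of $\Gamma$ are non-zero at its coding vector. A slot is good with probability $1-O(1/q)$. By Markov's inequality, we can fix $\xi$ so that the conditional error probability and the fraction of bad slots are both $o(1)$. Restrict all vectors and matrices to the good slots, and let $\B{J}_j=\sum_{k\ne j}\B{M}_{jk}\B{X}_k$. The $\B{X}_k$ are independent, and the discarded outputs carry $o(b)$ bits. By Fano's inequality there is $R'=R-o(1)$ such that, for all $j$,
\[
R'b\le I(\B{X}_j;\B{Z}_j)=\ent(\B{Z}_j)-\ent(\B{J}_j).
\]
Thus $\ent(\B{X}_j)\ge R'b$ and $\ent(\B{J}_j)\le(1-R')b$. Put $\epsilon=\max\{0,1-2R'\}\,b$. Adding an independent summand does not decrease entropy. Hence any two distinct neighbors $s_k,s_l$ of a receiver $d_j\in\Gamma$ satisfy
\begin{equation}\label{eq_pair}
\dist(\B{M}_{jk}\B{X}_k,\B{M}_{jl}\B{X}_l)\le\ent(\B{J}_j)-R'b\le\epsilon .
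\end{equation}

Choose a spanning tree of $\Gamma$. In each slot, rescale the inputs and outputs of the terminals in $\Gamma$ by non-zero scalars, so that $\B{M}_{jk}$ becomes the identity on every tree edge. This preserves the entropies and (\ref{eq_pair}). Let $\B{P}$ and $\B{Q}$ be the matrices obtained by substituting the rescaled gains for the cross functions in $P$ and $Q$. By homogeneity, $\B{M}_{ii}\B{Q}=\B{P}$ still holds, and all three matrices are invertible.

The component $\Gamma$ contains at least two senders, namely $s_i$ and a neighbor of $d_i$. By (\ref{eq_pair}), two senders with a common neighbor in the tree have inputs at distance at most $\epsilon$. Apply Lemma \ref{lem_pfr} to one such pair, and then the triangle inequality along the tree. We obtain an $\BF_2$-subspace $V$ with
\begin{equation}\label{eq_near}
\dist(\B{X}_k,V)\le(K+5)\epsilon\qquad\text{for all }s_k\in\Gamma .
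\end{equation}
If $d_js_k$ is an edge of $\Gamma$ outside the tree, choose a tree edge $d_js_l$. Then (\ref{eq_pair}) and (\ref{eq_near}) give
\[
\dist(\B{M}_{jk}V,V)\le\dist(V,\B{X}_k)+\dist(\B{M}_{jk}\B{X}_k,\B{X}_l)+\dist(\B{X}_l,V)\le(2K+11)\epsilon\le6K\epsilon .
\]
Let $\C{A}$ be the set of rescaled cross gains of $\Gamma$, viewed as $\BF_2$-linear maps. By (\ref{eq_subspace}), Lemma \ref{lem_growth} applies with $\beta=6K^3\epsilon$. Since $P$ and $Q$ have coefficients in $\BF_2$, it yields
\[
\dist(\B{M}_{ii}V,V)=\dist(\B{P}V,\B{Q}V)\le\dist(\B{P}V,V)+\dist(V,\B{Q}V)\le24K^3\nu\epsilon .
\]

Finally, let $d_is_l$ be a tree edge. The data processing inequality gives
\begin{align*}
R'b&\le I(\B{X}_i;\B{M}_{ii}\B{X}_i+\B{X}_l)=\ent(\B{M}_{ii}\B{X}_i+\B{X}_l)-\ent(\B{X}_l)\\
&\le2\dist(\B{M}_{ii}\B{X}_i,\B{X}_l)\le4(K+5)\epsilon+48K^3\nu\epsilon\le50K^3\nu\epsilon .
\end{align*}
In the limit, $R\le50K^3\nu\max\{0,1-2R\}$. Therefore $R\le\frac12-1/(200K^3\nu+2)$, which implies the stated bound.
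\end{proof}

\subsection{Reduction to Finitely Many Conditions}

\begin{proof}[Proof of the Main Theorem, equivalences]
By Theorem \ref{th_rate}, each of 1) and 2) is equivalent to $\nu=\infty$. Condition 3) implies $\nu=\infty$, which implies 4). By Lemma \ref{lem_deg}, 4) implies 3).
\end{proof}

\subsection{Sharpness of the Degree Bound}

We start from a graph whose shortest paths generate a lattice of large index.

\begin{lemma}\label{lem_paths}
For every large power of two $L$, there are a directed acyclic graph $H$ with $\Theta(L^3)$ vertices and arcs, a list of vertex pairs with as many entries as $H$ has arcs, and two positive length functions on the arcs, with the following properties:
\begin{enumerate}
\item Each arc is the only path between its endpoints.
\item Under either length function, each listed pair is joined by a unique shortest path.
\item The path--arc incidence matrix of these shortest paths has determinant $\pm\Delta$ under the first length function, where $\log\Delta=\Omega(L^3\log L)$, and determinant $\pm1$ under the second.
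\end{enumerate}
\end{lemma}
\begin{proof}
The proof is in Appendix \ref{app_paths}.
\end{proof}

The construction has three steps. We first let $\Theta(L^3)$ copies of $H$ share $O(L^3)$ marked vertices, which produces a field extension of large degree. We then find a single path polynomial that generates this extension. Finally, we add observations that determine this polynomial, but only through a formula of large degree.

\begin{proof}[Proof of the Main Theorem, sharpness]
\emph{Step 1.} Form a list $(u_k,v_k)$, $1\le k\le T$. It begins with the \emph{primary} entries, which are the pairs of Lemma \ref{lem_paths} and the pairs $(u,u)$ for all vertices $u$ of $H$. It continues with the \emph{spare} entries, which are the endpoint pairs of all arcs of $H$. Thus $T=\Theta(L^3)$.

Take disjoint copies $H^1,\dots,H^T$ of $H$, and write $u^t$ for the copy of $u$ in $H^t$. Add vertices $a_1,\dots,a_T$ and $b_2,\dots,b_{2T}$, and two vertices $r_t,r'_t$ for each $t$. For all $u$, $k$ and $t$, add the arcs
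\[
r_t\to u^t,\qquad u^t\to r'_t,\qquad a_k\to u_k^t,\qquad v_k^t\to b_{k+t}.
\]
Denote the weights of the last three by $\gamma_{ut}$, $\alpha_{kt}$ and $\beta_{kt}$. Observe $(r_t,b_{k+t})$ and $(a_k,r'_t)$ for all $k$ and $t$. Observe $(a_k,b_{k+t})$ for all primary $k$ and all $t$. Let $\BK_0$ be the field generated by these observations.

No vertex inside a copy will be marked. Put $g_v=\lambda_{r_tv}$ for $v\in H^t$, and $g_v=1$ elsewhere. The change of variables $\lambda_{uv}\mapsto g_u\lambda_{uv}/g_v$ preserves all path polynomials between marked vertices. We may therefore give the arcs leaving $r_t$ the weight one, while the other weights $\lambda$ remain independent variables. There are now equally many variables and observations.

Use either length function of Lemma \ref{lem_paths} inside the copies. Give the arcs at $r_t$ and $r'_t$ length zero. Give the arc from $a_k$ into $H^t$ length $\Lambda(t^2+2tk)$, and the arc from $H^t$ to $b_i$ length $-2\Lambda ti$, where $\Lambda$ exceeds the total length of $H$. A path from $a_k$ to $b_i$ through $H^t$ has length
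\[
\Lambda\big((t-i+k)^2-(i-k)^2\big)
\]
plus its length inside $H^t$. So the shortest path from $a_k$ to $b_{k+t}$ passes through $H^t$. The pairs $(r_t,b_{k+t})$, $(a_k,r'_t)$ and $(a_k,b_{k+t})$ thus have unique shortest paths, whose monomials are respectively
\begin{equation}\label{eq_monomials}
\beta_{kt},\qquad\alpha_{kt}\gamma_{u_kt},\qquad\alpha_{kt}\beta_{kt}\pi_{kt}.
\end{equation}
Here $\pi_{kt}$ is the monomial of the shortest path from $u_k^t$ to $v_k^t$.

Consider the square matrix whose rows are the exponent vectors of (\ref{eq_monomials}) for the observed pairs. By subtracting rows we can isolate every $\beta_{kt}$, then every $\gamma_{ut}$ (using the entries $(u,u)$, for which $\pi_{kt}=1$), and then every $\alpha_{kt}$. What remains is one incidence matrix of Lemma \ref{lem_paths} for each $t$. The determinant is therefore $\pm\Delta^T$ under the first length function, and $\pm1$ under the second.

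We use the second length function to prove separability. Expand $\det(\lambda_e\,\partial h/\partial\lambda_e)$, where $h$ runs over the observations and $e$ over the variables, by linearity in the rows. Each choice of one path per row contributes the product of the path monomials times the determinant of their exponent vectors. The unique shortest choice has coefficient $\pm1$. So the Jacobian determinant is non-zero in characteristic two, and $\BF_2(\lambda)$ is a finite separable extension of $\BK_0$.

We use the first length function to bound the degree. Order the monomials by length, breaking ties lexicographically. The exponent vector of the least monomial of a polynomial defines a valuation on $\BF_2(\lambda)$. The observations have linearly independent values, so distinct monomials in them have distinct values. Hence the value group of $\BK_0$ is the row lattice of our matrix, which has index $\Delta^T$. Let $\BK_1$ be generated over $\BK_0$ by all $h_{a_kb_i}$. By (\ref{eq_monomials}) for the spare entries, the value group of $\BK_1$ is the whole integer lattice. Elements whose values lie in different cosets are linearly independent over $\BK_0$. Therefore
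\[
[\BK_1:\BK_0]\ge\Delta^T .
\]

\emph{Step 2.} Add vertices $a$ and $b$, arcs $a\to a_k$ of weight $\phi_k$, and arcs $b_i\to b$ of weight $\psi_i$. Observe the endpoint pair of each new arc, which reveals its weight. The target is
\[
w=h_{ab}=\sum_{k,i}\phi_k\psi_i\,h_{a_kb_i}.
\]
By separability, $\BK_1$ has $[\BK_1:\BK_0]$ embeddings over $\BK_0$ into an algebraic closure. Extended so as to fix $\phi$ and $\psi$, they send $w$ to distinct elements. So $w$ is algebraic over $\BK_0(\phi,\psi)$, of degree at least $\Delta^T$.

\emph{Step 3.} Add a vertex $b'$ and an arc $b\to b'$ of weight $\mu$. Add vertices $f$ and $f'$, and four paths of two arcs each, through new middle vertices: from $f$ to $a$, from $f$ to $b$, from $b$ to $f'$, and from $b'$ to $f'$. Let $\omega_1,\dots,\omega_4$ be the weights of these paths. Observe the endpoint pairs of their eight arcs, and let $\BK_2$ be the field observed so far. It arises from $\BK_0(\phi,\psi)$ by adjoining eight independent variables, so $w$ still has degree at least $\Delta^T$ over $\BK_2$.

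Finally, observe $(a,b')$ and $(f,f')$. The element $w'=\omega_2\omega_4\mu/(\omega_1\omega_3)$ is transcendental over $\BK_2(w)$, and
\[
h_{ab'}=\frac{\omega_1\omega_3}{\omega_2\omega_4}\,ww',\qquad
h_{ff'}=(\omega_1w+\omega_2)(\omega_3+\omega_4\mu)=\frac{\omega_3}{\omega_2}(\omega_1w+\omega_2)(\omega_1w'+\omega_2).
\]
So the observed field is $\BK=\BK_2(w+w',ww')$. Both $(Z-w)(Z-w')$ and the minimal polynomial of $w$ over $\BK_2$ lie in $\BK[Z]$, and their greatest common divisor is $Z-w$. Hence $w\in\BK$.

The network given by Lemma \ref{lem_real} therefore has $\nu<\infty$. Moreover, $wQ(w,w')=P(w,w')$ for symmetric polynomials $P$ and $Q\ne0$ over $\BK_2$, of degree at most $\nu$ in each argument. Suppose that $\nu+1<\Delta^T$. Then the monomials $w^jw'^{\,l}$ with $j\le\nu+1$ are linearly independent over $\BK_2$, so the identity holds formally in two variables. Exchanging them gives $(w-w')Q=0$, a contradiction. Thus $\nu\ge\Delta^T-1$, and $\log\nu=\Omega(L^6\log L)$.

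There are $\kappa=\Theta(L^3)$ marked vertices. Given a large $K$, choose the largest power of two $L$ for which $2\kappa\le K$. Then $L^3=\Theta(K)$, and so $\log\nu=\Omega(K^2\log K)$.
\end{proof}

\section{Checking the Feasibility of PBNA}

\subsection{$K$ Is Fixed}

\begin{proof}[Proof of Theorem \ref{th_check}, algorithms]
Put $D=D_K$. By the Main Theorem, we must decide for each $i$ whether $m_{ii}\C{R}_{D-1}(\Gamma_i)$ and $\C{R}_D(\Gamma_i)$ intersect trivially. Both spaces are spanned by products of $D$ transfer functions, and there are at most $S=(D+1)^{K^2}=K^{O(K^4)}$ such products. It suffices to find the linear dependencies among them.

The randomized algorithm evaluates the products at $S$ independent uniform points over $\BF_q$. The columns of the resulting matrix have the same dependencies as the products, unless a certain non-zero minor, of degree at most $SD|\C{E}|$, vanishes. This has probability at most $SD|\C{E}|/q$, which is small for large $q$. Evaluating all transfer functions at one point takes $O(K|\B{x}|)$ operations, and the remaining work is polynomial in $S$.

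The deterministic algorithm uses the method of Raz and Shpilka \cite{RS}. Order the variables $x_{ee'}$ by the position of $e'$ in a topological order. The edge-to-edge transfer matrix is obtained by applying, in this order, the matrices $\B{I}+x_{ee'}\B{E}_{e'e}$, where $\B{E}_{e'e}$ is a matrix unit. Every product of $D$ transfer functions is therefore an entry of the product of the Kronecker powers $(\B{I}+x_{ee'}\B{E}_{e'e})^{\otimes D}$. We maintain a basis of the span of the coefficient matrices of each partial product. Since each factor has its own variable, the next span is generated by multiplying this basis by the coefficient matrices of the next factor. A basis never has more than $|\C{E}|^{2D}$ elements. A linear combination of entries is the zero polynomial exactly when it vanishes on the final basis. For fixed $K$, this takes polynomial time.
\end{proof}

\subsection{$K$ Is Part of the Input}

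\begin{proof}[Proof of Theorem \ref{th_check}, hardness]
Let $F_1$ and $F_2$ be simple graphs. To each of them add an apex, which is adjacent to all its vertices and carries a loop. Let $F$ be the disjoint union, with vertex set $\{1,\dots,n\}$, where vertex 1 is the apex of $F_1$. Then $F_1\cong F_2$ if and only if some automorphism of $F$ moves vertex 1.

We build a probed graph with vertex classes $S_a,S'_a$ for $a\in\{1,2\}$ and $T'_b,T_b$ for $b\in\{1,2,3\}$, each a copy of $\{1,\dots,n\}$. Add all arcs from $S_a$ to $S'_a$, with weight matrix $\B{A}_a$, and all arcs from $T'_b$ to $T_b$, with weight matrix $\B{B}_b$. The arcs from $S'_a$ to $T'_b$ have weight matrix $\B{C}_{ba}$. This matrix is diagonal, except that $\B{C}_{32}$ has the support of the adjacency matrix of $F$. Observe all pairs in $S_a\times T_b$, that is, all entries of $\B{N}_{ba}=\B{B}_b\B{C}_{ba}\B{A}_a$. Observe also the $(1,1)$ entries of $\B{C}_{11}$, $\B{C}_{12}$ and $\B{C}_{22}$. The target is the $(1,1)$ entry of $\B{C}_{21}$.

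Put $\B{A}=\B{A}_1$, $\B{D}=\B{C}_{11}^{-1}\B{C}_{12}\B{C}_{22}^{-1}\B{C}_{21}$ and $\B{W}=\B{C}_{31}^{-1}\B{C}_{32}\B{C}_{12}^{-1}\B{C}_{11}$. Then
\[
\B{N}_{11}^{-1}\B{N}_{12}\B{N}_{22}^{-1}\B{N}_{21}=\B{A}^{-1}\B{D}\B{A},\qquad
\B{N}_{31}^{-1}\B{N}_{32}\B{N}_{12}^{-1}\B{N}_{11}=\B{A}^{-1}\B{W}\B{A}.
\]
So the observed field $\BK$ is generated by the entries of $\B{N}_{11}$, $\B{N}_{12}$, $\B{N}_{22}$, $\B{N}_{31}$, $\B{A}^{-1}\B{D}\B{A}$ and $\B{A}^{-1}\B{W}\B{A}$, together with the three observed arc weights. The target lies in $\BK$ if and only if the first diagonal entry $\delta$ of $\B{D}$ does. The non-zero entries of
\[
\B{A},\ \B{D},\ \B{W},\ \B{N}_{11},\ \B{N}_{12},\ \B{N}_{22},\ \B{N}_{31},\ \B{C}_{11},\ \B{C}_{12},\ \B{C}_{22},\ \B{C}_{31}
\]
generate the field of all weights, and their number equals the number of arcs. Hence they are algebraically independent.

Suppose that an automorphism of $F$, with permutation matrix $\B{\Pi}$, moves vertex 1. The substitution
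\[
(\B{A},\B{D},\B{W})\mapsto(\B{\Pi}\B{A},\ \B{\Pi}\B{D}\B{\Pi}^{-1},\ \B{\Pi}\B{W}\B{\Pi}^{-1}),
\]
with the other generators fixed, permutes the independent generators. It defines a field automorphism that fixes $\BK$ and moves $\delta$. Thus $\delta\notin\BK$.

Conversely, suppose that $\delta\notin\BK$. It is a simple root of the characteristic polynomial of $\B{A}^{-1}\B{D}\B{A}$, so it is separable over $\BK$. Hence some automorphism $\varphi$ of the algebraic closure of the field of weights fixes $\BK$ and moves $\delta$. The matrix $\B{S}=\varphi(\B{A})\B{A}^{-1}$ satisfies $\varphi(\B{D})=\B{S}\B{D}\B{S}^{-1}$ and $\varphi(\B{W})=\B{S}\B{W}\B{S}^{-1}$. Both $\B{D}$ and $\varphi(\B{D})$ are diagonal with distinct entries, so $\B{S}$ is a permutation matrix times a diagonal matrix. The permutation is an automorphism of $F$, because $\varphi(\B{W})$ and $\B{W}$ have the same support. It moves vertex 1, because $\varphi(\delta)\ne\delta$.

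By Lemma \ref{lem_real} and Theorem \ref{th_rate}, we obtain in polynomial time a fully connected network in which half rate is feasible through PBNA if and only if $F_1\cong F_2$.
\end{proof}

\section{Conclusion}

For any number of unicast sessions of min-cut one, finitely many conditions decide whether half rate is feasible, and PBNA approaches half rate whenever any coding at the terminals does. The conditions need degree $K^{\Theta(K^2)}$ in the worst case, and they admit no test polynomial in both $K$ and the graph unless graph isomorphism has one. We have not determined the constant in the exponent, and $D_K$ is far from optimal for $K=3$, where the explicit list of \cite{Meng12} is much shorter. An explicit list for $K=4$, and the exact complexity for unrestricted $K$, are left open.

\appendices

\section{Growth of an Almost Invariant Subspace}\label{app_growth}

We adapt Petridis's proof of Pl\"unnecke's inequality \cite{Petridis}, which Lecouvey \cite{Lecouvey} carried over to subspaces. We minimize a difference instead of a ratio, so that the chosen subspace has small codimension in $V$.

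\begin{proof}[Proof of Lemma \ref{lem_growth}]
Choose a subspace $W\subseteq V$ that minimizes $\dim\C{A}W-(1+\frac1n)\dim W$. Let $\C{A}^k$ be the set of products of $k$ elements of $\C{A}$, and put $a_k=\dim\C{A}^kW-\dim W$. Comparing $W$ with $V$, and with any subspace $W'\subseteq W$, gives
\begin{align}
a_1+\tfrac1n(\dim V-\dim W)&\le\beta,\label{eq_min1}\\
\dim\C{A}W-\dim\C{A}W'&\le(1+\tfrac1n)(\dim W-\dim W').\label{eq_min2}
\end{align}

List $\C{A}^k$ as $\B{C}_1=\B{I},\B{C}_2,\dots$, and put $S_t=\B{C}_1W+\dots+\B{C}_tW$. For $t\ge2$, let $W_t=\{w\in W:\B{C}_tw\in S_{t-1}\}$. Then $\dim S_t-\dim S_{t-1}=\dim W-\dim W_t$. By commutativity, $\C{A}S_t=\C{A}S_{t-1}+\B{C}_t\C{A}W$ and $\B{C}_t\C{A}W_t\subseteq\C{A}S_{t-1}$. Hence (\ref{eq_min2}) gives
\[
\dim\C{A}S_t-\dim\C{A}S_{t-1}\le\dim\C{A}W-\dim\C{A}W_t\le(1+\tfrac1n)(\dim S_t-\dim S_{t-1}).
\]
Summing over $t\ge2$ yields $a_{k+1}\le a_1+(1+\frac1n)a_k$. Therefore $a_n\le n\big((1+\frac1n)^n-1\big)a_1\le2na_1$. Since $\B{F}W\subseteq\C{A}^nW$, we conclude from (\ref{eq_min1}) that
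\[
\dim(V+\B{F}V)-\dim V\le a_n+\dim V-\dim W\le2n\beta .\qedhere
\]
\end{proof}

\section{Shortest Paths with a Large Determinant}\label{app_paths}

The paths below are built from the bit-reversal order, which was used for consistent digital lines in \cite{Chun,Christ}. The passage from a second moment to a large minor is in the spirit of the trace bound of Chazelle and Lvov \cite{CL}.

\begin{proof}[Proof of Lemma \ref{lem_paths}]
Let $\operatorname{rev}$ be the permutation of $\{0,\dots,L-1\}$ that reverses the $\log_2L$ binary digits. Let $H_0$ have the vertices $(t,y)$ with $0\le t\le L$ and $y\in(\mathbb{Z}/(L+1)\mathbb{Z})^2$. For $t<L$ and $\delta\in\{0,1\}^2$, it has an arc from $(t,y)$ to $(t+1,y+\delta)$, of length $1+(\delta_1+\delta_2)\operatorname{rev}(t)$.

Let $\theta\in\{0,\dots,L-1\}^2$. Every path from $(0,y)$ to $(L,y+\theta)$ increments coordinate $j$ exactly $\theta_j$ times. The unique shortest such path $P_{y,\theta}$ does so at the times $t$ with $\operatorname{rev}(t)<\theta_j$. There are $n=L(L+1)^2$ vertices with $t<L$, and $nL$ paths $P_{y,\theta}$. Let $\B{B}$ be their $nL\times n$ path--vertex incidence matrix, and put $\B{G}=\B{B}^{\top}\B{B}/L^2$. Each vertex lies on exactly one path for each $\theta$. Hence $\B{G}$ has unit diagonal, and each of its rows sums to one over each layer.

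Consider two vertices in layers $t$ and $t+r$, where $r\ge1$. A path through both has a prescribed value of
\[
\big|\{s:t\le s<t+r,\ \operatorname{rev}(s)<\theta_j\}\big|
\]
for $j=1,2$. The interval $[t,t+r)$ contains an aligned dyadic block of some length $2^p>r/4$, and $\operatorname{rev}$ maps this block onto a residue class modulo $L/2^p$. So at most $L/2^p<4L/r$ values of $\theta_j$ give the prescribed count. The corresponding entry of $\B{G}$ is therefore at most $16/r^2$. It follows that
\[
\operatorname{tr}\B{G}=n,\qquad\operatorname{tr}\B{G}^2\le n\Big(1+2\sum_{r\ge1}\frac{16}{r^2}\Big)<54n .
\]
Let $k$ be the number of eigenvalues of $\B{G}$ that are at least $1/2$. Their sum is at least $n/2$, so $k\ge n/216$ by the Cauchy--Schwarz inequality.

By the Cauchy--Binet formula, the sum of the squares of all $k\times k$ minors of $\B{B}$ is the $k$th elementary symmetric function of the eigenvalues of $\B{B}^{\top}\B{B}$. It is thus at least $(L^2/2)^k$. The number of these minors is $\binom{nL}{k}\binom nk\le\big((216\mathrm{e})^2L\big)^k$. So one of them has absolute value at least $(c_0\sqrt L)^k$, where $c_0>0$ is an absolute constant. The column of a vertex is the sum of the columns of its four outgoing arcs in the path--arc incidence matrix. By linearity in the columns, there are paths $P_1,\dots,P_k$ and arcs $e_1,\dots,e_k$ whose incidence matrix has determinant $\pm\Delta$, with $\Delta\ge(c_0\sqrt L/4)^k$. Thus $\log\Delta=\Omega(L^3\log L)$.

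We obtain $H$ from $H_0$ as follows. For each $j\le k$, add vertices $p_j$ and $p'_j$, and four connectors. Each connector is a path of two arcs through a new middle vertex. Two of them lead from $p_j$ to the start of $P_j$ and from the end of $P_j$ to $p'_j$. The other two lead from $p_j$ to the tail of $e_j$ and from the head of $e_j$ to $p'_j$. Property 1) holds because $H_0$ is layered, the connectors create no new paths between its vertices, and each middle vertex has one incoming and one outgoing arc.

List the pairs $(p_j,p'_j)$, and the endpoint pairs of all arcs of $H$ other than $e_1,\dots,e_k$. Both length functions agree with the given one on $H_0$. Under the first, the arcs of the connectors of $P_j$ have length one, and those of the connectors of $e_j$ are longer than all of $H_0$ by more than four. Under the second, these roles are exchanged. The unique shortest path from $p_j$ to $p'_j$ then runs through $P_j$ in the first case, and through $e_j$ in the second. Expanding the determinant along the rows of the single arcs leaves $\pm\Delta$ and $\pm1$, respectively.
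\end{proof}

\end{document}
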